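\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\aQ}{\widetilde{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\pr}{pr}

\title{Accumulation Points of Asymptotic Subranks and Slice Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge3$ we prove that the asymptotic subranks of order-$d$ tensors over a finite field form a closed well-ordered set of order type $\omega^{d-2}$, and that the asymptotic slice ranks of complex order-$d$ tensors have the same order type. In particular the discreteness theorems of Bri\"et, Christandl, Leigh, Shpilka and Zuiddam for order $3$ fail in every higher order. Our methods also show that the asymptotic subrank of a concise order-$3$ tensor is at least the square root of its smallest dimension, where the exponent is optimal.
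\end{abstract}

\tableofcontents

\section{Introduction}

Several problems in combinatorics and complexity theory ask how large a diagonal tensor can be extracted from a high power of a given tensor. The growth rate, called the asymptotic subrank, was introduced by Strassen \cite{S88} in his work on matrix multiplication. Bounds of cap-set type come from estimating it by the asymptotic slice rank \cite{ST,CVZ}, and in quantum information it measures how much GHZ entanglement can be distilled from a state \cite{VC}.

These parameters need not be integers, but their values are heavily constrained. Costa and Dalai \cite{CD} found a gap above $1$ for the asymptotic slice rank. Christandl, Gesmundo and Zuiddam \cite{CGZ} found the first gap for the asymptotic subrank in every order, and Gesmundo and Zuiddam \cite{GZ} found a further gap in order $3$. Blatter, Draisma and Rupniewski \cite{BDR} proved that over a finite field the values are well-ordered. A similar statement for the asymptotic tensor rank over arbitrary fields is proved in \cite{CHNVZ}.

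The closest work to ours is that of Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ}. They proved that for order-$3$ tensors there are no accumulation points at all, both for the asymptotic subrank when the entries lie in a fixed finite set and for the asymptotic slice rank over $\mathbb{C}$. The case of higher order was left open. We will show that discreteness fails from order $4$ onwards, and determine how many times the values accumulate.

\begin{definition}
An \emph{order-$d$ tensor} over a field $\F$ is a function $T:X_1\times\dots\times X_d\to\F$ on a product of finite sets. We identify it with an element of $V_1\otimes\dots\otimes V_d$, where $V_i=\F^{X_i}$, and refer to the elements of $[d]$ as \emph{modes}. We write $T'\le T$ if $T'=(A_1\otimes\dots\otimes A_d)T$ for some linear maps $A_i$, and call $T,T'$ \emph{equivalent} if $T'\le T\le T'$. Let $\langle m\rangle$ be the diagonal tensor with $m$ entries equal to $1$. The \emph{subrank} $Q(T)$ is the largest $m$ with $\langle m\rangle\le T$, and the \emph{asymptotic subrank} is
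\[\aQ(T)=\lim_{n\to\infty}Q(T^{\otimes n})^{1/n}.\]
\end{definition}

Products of order-$d$ tensors are Kronecker products, so they again have order $d$. A \emph{subtensor} is the restriction of $T$ to a product of subsets of the $X_i$. For $\emptyset\ne I\subsetneq[d]$, the \emph{$I$-flattening} of $T$ is the matrix with rows indexed by $\prod_{i\in I}X_i$ and columns by $\prod_{i\notin I}X_i$. We denote its rank by $\rk_IT$ and put $\mu(T)=\min_I\rk_IT$. The \emph{partition rank} $\pr T$ is the least number of tensors, each with some flattening of rank $1$, that sum to $T$. The \emph{slice rank} $\sr T$ is defined in the same way using only flattenings with $|I|=1$. Since $\pr\langle m\rangle=m$ \cite{Naslund}, we have
\[Q(T)\le\pr T\le\sr T,\qquad \aQ(T)\le\mu(T).\]
The \emph{asymptotic slice rank} is $\lim_n(\sr T^{\otimes n})^{1/n}$, a limit which exists over $\mathbb{C}$ by \cite{CVZ}. All logarithms are natural.

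For $S\subset\F$, let $L_d(S)$ be the set of asymptotic subranks of order-$d$ tensors with entries in $S$. Our main results are the following two theorems.

\begin{theorem}\label{main}
Let $d\ge3$, let $\F$ be a field, and let $S\subset\F$ be a finite set containing $0$ and $1$. Then $L_d(S)$ is closed and well-ordered, with order type $\omega^{d-2}$. All its accumulation points belong to $L_{d-1}(S)$. If $d\ge4$, then $2\sqrt q$ is an accumulation point for every positive integer $q$.
\end{theorem}

\begin{theorem}\label{slice}
For $d\ge3$, the set of asymptotic slice ranks of all complex order-$d$ tensors is well-ordered, with order type $\omega^{d-2}$.
\end{theorem}

The argument of \cite{BCLSZ} rests on two lower bounds for order-$3$ tensors. The first is $\aQ(T)\ge\mu(T)^{1/3}$. The exponent $1/2$ was obtained there for some classes, including symmetric tensors, and the optimal exponent was left open. We determine it, and in higher order we determine it up to a constant factor.

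\begin{theorem}\label{mincut}
Every order-$3$ tensor satisfies $\aQ(T)\ge\mu(T)^{1/2}$. For $d\ge3$ every order-$d$ tensor satisfies $\aQ(T)\ge\mu(T)^{1/(3d)}$, and for every $n$ there is one with $\mu(T)\ge n$ and $\aQ(T)\le2n^{1/(d-1)}$.
\end{theorem}

The second lower bound of \cite{BCLSZ} is the case $d=3$ of the next statement.

\begin{theorem}\label{bottleneck}
For all $d\ge3$ and $c\ge1$ there is $N$ with the following property. If an order-$d$ tensor has $\rk_IT=c$ for some $I$, and $\rk_JT\ge N$ for all $J\ne I,I^c$, then $\aQ(T)=c$.
\end{theorem}

Theorems \ref{mincut} and \ref{bottleneck} hold over every field, with no restriction on the entries.

Our approach comes from Karam's proof \cite{Karam} that high rank is witnessed by a subtensor of bounded size. That proof is an induction on partitions of the modes. At each step it chooses a maximal family of slices that is separated in rank, using rapidly decreasing thresholds, so that all other slices are approximated by the family with an error far smaller than the separation. In Theorem \ref{bottleneck} we use this choice to extract a direct sum from the tensor, which gives an exact value. For Theorems \ref{main} and \ref{slice} we apply the same choice of thresholds to a distance between the modes, pass to a bounded subtensor, and induct on the resulting partition. Our partitions become coarser where those of \cite{Karam} become finer. The distance comes from Strassen's asymptotic spectrum.

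Section \ref{sec:example} constructs the accumulation points, and can be read alone by a reader who only wants to see that discreteness fails. Section \ref{sec:distance} introduces the distance. Sections \ref{sec:boxes} and \ref{sec:separated} prove Theorems \ref{mincut} and \ref{bottleneck}. Section \ref{sec:induction} carries out the induction, and Section \ref{sec:open} lists what remains open.

\section{A counterexample to discreteness in order 4 and higher}\label{sec:example}

Let $d\ge3$ and let $G\subset X_1\times\dots\times X_{d-1}$ be non-empty. We view $G$ as a $(d-1)$-partite hypergraph, and define a tensor $T_G$ on $X_1\times\dots\times X_{d-1}\times G$ by $T_G(x,g)=1_{x=g}$. The following computation is a standard use of the method of types, as in \cite{S91,ST}. We write $H$ for Shannon entropy.

\begin{lemma}\label{types}
The $n$th roots of $Q(T_G^{\otimes n})$, $\pr T_G^{\otimes n}$ and $\sr T_G^{\otimes n}$ all converge to $\max_P\min_i e^{H(P_i)}$, where $P$ ranges over the probability distributions on $G$ and $P_1,\dots,P_{d-1}$ are its marginals.
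\end{lemma}

\begin{proof}
We have $T_G^{\otimes n}=T_{G^n}$. Let $\nu$ and $\tau$ be the matching number and the vertex cover number of $G^n$. A matching gives a diagonal subtensor, a cover gives a slice rank decomposition, and the vertices of a maximal matching form a cover. Hence
\[\nu\le Q(T_{G^n})\le\pr T_{G^n}\le\sr T_{G^n}\le\tau\le(d-1)\nu,\]
and it is enough to estimate $\tau$.

The edges of $G^n$ have at most $(n+1)^{|G|}$ empirical distributions $P$. The $i$th vertex of an edge with distribution $P$ lies in the set $C_i(P)$ of sequences with distribution $P_i$, which has size $e^{nH(P_i)+O(\log n)}$. These edges are covered by any one of the sets $C_i(P)$. Conversely, by symmetry each vertex of $C_i(P)$ lies in a proportion $1/|C_i(P)|$ of them, so covering them takes at least $\min_i|C_i(P)|$ vertices. Every distribution is a limit of empirical ones, so the lemma follows.
\end{proof}

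For positive integers $n_1,\dots,n_{d-1}$, let $T(n_1,\dots,n_{d-1})$ be the tensor $T_G$ where $X_i=\{0,\dots,n_i\}$ and $G$ consists of the points with exactly one non-zero coordinate. The function
\[\phi_n(s)=-s\log s-(1-s)\log(1-s)+s\log n\]
is an increasing bijection from $[0,n/(n+1)]$ to $[0,\log(n+1)]$. Let $\psi_n$ be its inverse.

\begin{lemma}\label{root}
Suppose that $n_1=n_2=q$ and that $n_i\ge q$ for all $i$. Then $\log\aQ(T(n_1,\dots,n_{d-1}))$ is the unique $v\in(0,\log(q+1)]$ satisfying
\begin{equation}\label{eq:root}
\psi_{n_1}(v)+\dots+\psi_{n_{d-1}}(v)=1.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is continuous and strictly increasing. It vanishes at $0$ and is at least $2q/(q+1)\ge1$ at $\log(q+1)$, so $v$ exists and is unique. If $P$ gives mass $s_i$ to the points with non-zero $i$th coordinate, then $H(P_i)\le\phi_{n_i}(s_i)$, with equality when this mass is spread uniformly. Taking $s_i=\psi_{n_i}(v)$ makes all the entropies equal to $v$. For any $P$ the $s_i$ sum to $1$, so $s_i\le\psi_{n_i}(v)$ for some $i$, and then $H(P_i)\le v$.
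\end{proof}

Let $W_d$ be the set of asymptotic subranks of the order-$d$ tensors in Lemma \ref{root}. For $\Lambda\subset\mathbb{R}$ we write $\Lambda'$ for its set of accumulation points, and $\Lambda^{(t)}$ for the result of applying this operation $t$ times.

\begin{proposition}\label{lower}
For all $d\ge3$ and $q\ge1$ we have $2\sqrt q\in W_d^{(d-3)}$.
\end{proposition}

\begin{proof}
For $d=3$ the solution of \eqref{eq:root} is $\phi_q(1/2)=\log(2\sqrt q)$. It therefore suffices to show that $W_d\subset W_{d+1}'$. Let $v$ solve \eqref{eq:root}, and let $v_n$ solve the equation with one more term $\psi_n$, where $n>q$. The new term is positive, so $v_n<v$. It is at most $\log(q+1)/\log n$, because $\phi_n(s)\ge s\log n$. Hence $v_n\to v$.
\end{proof}

For example, the $2\times2\times(n+1)\times(n+2)$ tensors $T(1,1,n)$ have asymptotic subranks that are smaller than $2$ and tend to $2$. By Lemma \ref{types} the same holds for their asymptotic slice and partition ranks, over every field.

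This family also gives the last assertion of Theorem \ref{mincut}. For $T=T(n,\dots,n)$ we have $\log\aQ(T)=\phi_n(1/(d-1))$, so $\aQ(T)\le2n^{1/(d-1)}$. Every flattening separates the last mode from some mode $i$, and the edges with non-zero $i$th coordinate give an $n\times n$ identity submatrix of it. Thus $\mu(T)\ge n$.

\section{Distances between modes using spectral points}\label{sec:distance}

A \emph{spectral point} is a function $\Phi$ from order-$d$ tensors over $\F$ to $[0,\infty)$ which is monotone under $\le$, additive under direct sums, multiplicative under Kronecker products, and satisfies $\Phi(\langle m\rangle)=m$. Strassen's duality theorem \cite{S88} (see \cite{CVZ} for the formulation in order $d$) states that
\begin{equation}\label{duality}
\aQ(T)=\min_\Phi\Phi(T).
\end{equation}
Families of spectral points are constructed in \cite{CVZ,ALP}, but we will not need to know what the spectral points are.

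We write $T'\preceq T$ if $T'\le T$ over the algebraic closure $\Fb$. The next standard lemma lets us use this relation whenever the first and last tensors in a chain are defined over $\F$.

\begin{lemma}
If $T',T$ are defined over $\F$ and $T'\preceq T$, then $\Phi(T')\le\Phi(T)$.
\end{lemma}

\begin{proof}
The maps $A_i$ are defined over an extension $K$ of some finite degree $e$. Expand each $A_i^{\otimes n}$ in a basis of $K$ over $\F$, and apply to all entries an $\F$-linear map $K\to\F$ that fixes $1$. This writes $T'^{\otimes n}$ as a sum of $e^d$ tensors which are each $\le T^{\otimes n}$. Hence $\Phi(T')^n\le e^d\Phi(T)^n$ for all $n$.
\end{proof}

For $i\ne j$, let $E_{ij}(m)$ be the $m\times m$ identity matrix placed in modes $i$ and $j$, with all other modes one-dimensional. This tensor allows two operations, both familiar from quantum information (see \cite{VC}). Suppose that $V_i$ has a tensor factor $\F^m$, so that $T\otimes E_{ij}(m)$ has two such factors in mode $i$. Contracting them \emph{moves} the factor of $T$ from mode $i$ to mode $j$. Similarly, suppose that each index of mode $i$ carries a label in $[m]$. Keeping the entries where this label equals the index of $E_{ij}(m)$ \emph{copies} the label to mode $j$.

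Fix a spectral point $\Phi$. The function $m\mapsto\Phi(E_{ij}(m))$ is non-decreasing and completely multiplicative, and lies between $1$ and $m$. Therefore
\[\Phi(E_{ij}(m))=m^{\alpha(i,j)}\]
for some $\alpha(i,j)\in[0,1]$. For $d=3$ these are the exponents by which Strassen \cite{S88} describes the spectrum of matrix multiplication. We put $\alpha(i,i)=0$ and call $\alpha$ the \emph{distance} associated with $\Phi$. For sets of modes, $\alpha(I,J)$ is the least distance between an element of $I$ and an element of $J$.

\begin{lemma}\label{tree}
The function $\alpha$ satisfies the triangle inequality, and every tree with vertex set $[d]$ has total length at least $1$.
\end{lemma}

\begin{proof}
Moving a factor gives $E_{il}(m)\le E_{ij}(m)\otimes E_{jl}(m)$. Copying a label along the edges of a tree gives $\langle m\rangle\le\bigotimes_{ij}E_{ij}(m)$, where the product is over its edges. Apply $\Phi$ to both inequalities.
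\end{proof}

We denote by $\Gamma(\delta)$ the graph on $[d]$ that joins two modes when their distance is at most $\delta$.

\section{Bounds from flattening ranks using full-rank boxes}\label{sec:boxes}

In this section we show that a flattening of high rank forces its two sides to be close, unless $\Phi(T)$ is large. We use two ways of placing a subspace in a box. The first keeps the coordinates, and is the argument used for flattening ranks in \cite[Appendix A]{Karam}.

\begin{lemma}\label{subtensor}
Let $U\subset\bigotimes_{i\in I}V_i$ be a subspace of dimension $r$. There are sets $Y_i\subset X_i$ of size at most $r$ such that restriction to $\prod_{i\in I}Y_i$ is injective on $U$.
\end{lemma}

\begin{proof}
Choose $r$ points of $\prod_{i\in I}X_i$ at which evaluation is injective on $U$, and let $Y_i$ be the set of their $i$th coordinates.
\end{proof}

The second changes coordinates, and finds a box that the subspace fills. It is the multilinear case of the Borel-fixedness of generic initial ideals \cite[Section 15.9]{Eisenbud}, and we give a direct proof.

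\begin{lemma}\label{box}
Let $U\subset V_1\otimes\dots\otimes V_t$ be a subspace of dimension $r\ge1$ over $\Fb$. There are linear maps $V_i\to\Fb^{a_i}$ whose tensor product maps $U$ onto $\bigotimes_i\Fb^{a_i}$, with $a_1\cdots a_t\ge r/(1+\log r)^{t-1}$.
\end{lemma}

\begin{proof}
For $i\in[t]$ and $z\in\mathbb{N}=\{1,2,\dots\}$, let $\lambda_{i,z}$ be a linear form on $V_i$. We take all their coefficients to be independent indeterminates, generating a field $K$. For $x\in\mathbb{N}^t$ let $\lambda_x$ be the restriction of $\bigotimes_i\lambda_{i,x_i}$ to $U\otimes K$. These forms span the dual space. Let $D$ be the set of $x$ such that $\lambda_x$ is not spanned by the $\lambda_y$ with $y$ lexicographically smaller than $x$. The forms indexed by $D$ are a basis, so $|D|=r$.

Suppose that $x\notin D$ and fix $i$. Apply the endomorphism of $K$ that sends the coefficients of each $\lambda_{i,z}$ to those of $\lambda_{i,z+1}$. It turns an expression for $\lambda_x$ in terms of earlier forms into such an expression for $\lambda_{x+e_i}$. Hence $x+e_i\notin D$, and $D$ is a down-set.

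Choose $a\in D$ with the largest product $v=a_1\cdots a_t$. The box $\prod_i[a_i]$ lies in $D$, so $v\le r$ and
\[r=|D|\le\sum_{x_1,\dots,x_{t-1}\le r}\frac{v}{x_1\cdots x_{t-1}}\le v(1+\log r)^{t-1}.\]
The forms indexed by this box are linearly independent. As $\Fb$ is infinite, they remain so for some specialisation of the indeterminates in $\Fb$.
\end{proof}

\begin{corollary}\label{stars}
Let $T$ be a non-zero order-$d$ tensor over $\Fb$.
\begin{enumerate}
\item[(i)] If $\rk_IT=r$, there is $T'\preceq T$ with dimensions $a_i$ in the modes $i\in I$ such that $\rk_IT'=\prod_{i\in I}a_i\ge r/(1+\log r)^d$.
\item[(ii)] If $\rk_{\{o\}}T=r$, then $\bigotimes_{j\ne o}E_{oj}(b_j)\preceq T$ for some $b_j\le\dim V_j$ with $\prod_jb_j\ge r/(1+\log r)^d$.
\item[(iii)] If $\rk_IT$ is large enough in terms of $d$ and $b$, then $E_{ij}(b)\preceq T$ for some $i\in I$ and $j\notin I$.
\end{enumerate}
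\end{corollary}

\begin{proof}
For (i), apply Lemma \ref{box} to the column space of the $I$-flattening. For (ii), apply (i) with $I=[d]\setminus\{o\}$. The flattening then has independent rows, so a linear map in mode $o$ turns it into the identity matrix. For (iii), apply (i), keep the mode $i\in I$ with the largest $a_i$, and restrict each other mode of $I$ to one index. Then apply (ii) at $i$ and keep the largest $b_j$.
\end{proof}

\begin{proposition}\label{key}
Let $\Phi$ be a spectral point, let $T\ne0$, and let $\emptyset\ne I\subsetneq[d]$. There is a probability vector $(p_i)_{i\in I}$ such that for every $o\in I$,
\begin{equation}\label{eq:key}
\log\Phi(T)\ge(\log\rk_IT)\sum_{i\in I}p_i\bigl(\alpha(o,I^c)-\alpha(o,i)\bigr)^+,
\end{equation}
where $x^+=\max(x,0)$. In particular
\begin{equation}\label{eq:cut}
\alpha(I,I^c)\log\rk_IT\le d\log\Phi(T).
\end{equation}
\end{proposition}

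\begin{proof}
Since $\Phi(T)\ge1$, we may assume that $r=\rk_IT\ge2$. Put $R=(1+n\log r)^d$. Corollary \ref{stars}(i) applied to $T^{\otimes n}$ gives a tensor with dimensions $a_i$ for $i\in I$, whose $I$-flattening has independent rows, and with $r^n/R\le\prod_ia_i\le r^n$.

Fix $o\in I$. Let $\tau=\alpha(o,I^c)$ and $I_o=\{i\in I:\alpha(o,i)\le\tau\}$. Restrict each mode of $I\setminus I_o$ to one index, and move the other modes of $I_o$ to $o$. Now all modes of $I\setminus\{o\}$ are one-dimensional, and the $\{o\}$-flattening has rank $b=\prod_{i\in I_o}a_i$. By Corollary \ref{stars}(ii),
\[\bigotimes_{j\notin I}E_{oj}(b_j)\ \preceq\ T^{\otimes n}\otimes\bigotimes_{i\in I_o\setminus\{o\}}E_{oi}(a_i)\]
with $\prod_jb_j\ge b/R$. The value of $\Phi$ on the left is at least $(b/R)^\tau$. As $\tau\le1$, we obtain
\[n\log\Phi(T)\ge\sum_{i\in I}(\tau-\alpha(o,i))^+\log a_i-\log R.\]
The $a_i$ do not depend on $o$. Taking for $p$ a limit point of $(\log a_i/(n\log r))_{i\in I}$ as $n\to\infty$ proves \eqref{eq:key}. For \eqref{eq:cut}, choose $o$ with $p_o\ge1/d$ and keep the term $i=o$.
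\end{proof}

\begin{proof}[Proof of Theorem \ref{mincut}]
The examples were given in Section \ref{sec:example}. For the lower bounds we may assume that $\mu(T)\ge2$. Let $\Phi$ be a spectral point and put $f=\log\Phi(T)/\log\mu(T)$. By \eqref{duality}, our task is to bound $f$ from below.

Fix a mode $o$ and list the modes by their distance from $o$, starting with $o$. Let these distances be $0=\rho_0\le\dots\le\rho_{d-1}$. Applying \eqref{eq:key} to the first $j+1$ modes gives $\rho_{j+1}-\rho_j\le f$. Thus
\begin{equation}\label{eq:gaps}
\rho_j\le jf\qquad(0\le j\le d-1).
\end{equation}
In particular $f>0$, by Lemma \ref{tree}. If $d=3$, the graph $\Gamma(f)$ has no isolated vertex, so it is connected, and Lemma \ref{tree} gives $2f\ge1$.

For general $d$, let $\kappa(\tau)$ be the number of components of $\Gamma(\tau)$. Suppose that $\kappa(\tau)\ge2$ and let $I$ be a component. Then $\alpha(I,I^c)>\tau$, and so $(d-1)f>\tau$ by \eqref{eq:gaps}. Every mode within distance $\tau$ of an element of $I$ lies in $I$. Summing \eqref{eq:key} over $o\in I$ and using \eqref{eq:gaps} at each $i\in I$ therefore gives
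\[|I|f\ge\sum_{i\in I}p_i\sum_{o\in I}(\tau-\alpha(o,i))^+\ge\sum_{j=0}^{d-1}(\tau-jf)^+\ge\frac{\tau^2}{2f}.\]
Hence $\kappa(\tau)-1\le\min(d,2df^2/\tau^2)$ for all $\tau>0$. A minimum spanning tree has exactly $\kappa(\tau)-1$ edges longer than $\tau$, so by Lemma \ref{tree}
\[1\le\int_0^\infty(\kappa(\tau)-1)\,\mathrm{d}\tau\le2\sqrt2\,df\le3df.\qedhere\]
\end{proof}

\section{Exact values using separated families of slices}\label{sec:separated}

To prove Theorem \ref{bottleneck} we would like to move each side of the low-rank flattening into a single mode. This costs a factor in the value of $\Phi$, and an exact result leaves no room for any loss. A separated family of slices will supply a gain that outweighs the cost. The first paragraph of the next proof is the matrix case of the argument of \cite[Lemma 10.6]{Karam}. Spaces of matrices of large minimal rank also appear, inside tensor powers, in the order-$3$ proof of \cite{BCLSZ}.

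\begin{lemma}\label{separated}
For all $c,s\ge1$ there is $b>c$ with the following property. Let $M_1,\dots,M_c\in\Fb^b\otimes\Fb^b$ be matrices whose span contains the identity. After an invertible linear change of this list, there are $h\in[c]$ and linear maps on the two factors which send
\[M_a\mapsto\sum_{t=1}^se_{(a,t)}\otimes e_t\quad(a\le h),\qquad M_a\mapsto0\quad(a>h).\]
\end{lemma}

\begin{proof}
Define $D_{c+1}=1$ and $D_h=c(D_{h+1}+s)$ for $h=c,\dots,1$, and put $b=cD_1$. Let $h$ be the largest integer such that some $h$ of the matrices have all their non-trivial linear combinations of rank at least $D_h$. Some $M_a$ has rank at least $b/c$, so $h\ge1$. We may assume that the family is $M_1,\dots,M_h$. For $a>h$, maximality gives a non-trivial combination of $M_1,\dots,M_h,M_a$ of rank less than $D_{h+1}$. It must involve $M_a$, and we replace $M_a$ by it.

Let $U$ be the sum of the column spaces of the $M_a$ with $a>h$, so $\dim U\le cD_{h+1}$. We choose vectors $v_1,\dots,v_s$ in turn so that the vectors $M_av_t$ with $a\le h$ are linearly independent modulo $U$. At a given step, let $U_1$ be spanned by $U$ and the vectors $M_av_t$ found so far. Modulo $U_1$, each non-trivial combination $M$ of $M_1,\dots,M_h$ has rank at least
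\[D_h-cD_{h+1}-c(s-1)=c\ge h.\]
So $\{v:Mv\in U_1\}$ has codimension at least $h$. These subspaces are parametrised by $\mathbb{P}^{h-1}$, so by counting dimensions they do not cover $\Fb^b$. Any $v$ outside their union can be chosen next.

Finally apply $v_1,\dots,v_s$ as linear forms on the second factor. On the first factor apply a map that kills $U$ and sends $M_av_t$ to $e_{(a,t)}$ for $a\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bottleneck}]
We have $\aQ(T)\le c$, so it suffices to prove $\Phi(T)\ge c$ for every spectral point $\Phi$. Put $s=(2c)^{c(d^2+d)}$, take $b$ from Lemma \ref{separated}, and take $N$ large enough for Corollary \ref{stars}(iii).

Let $\delta\ge0$ be least such that $\Gamma(\delta)$ induces connected graphs on both $I$ and $I^c$. After possibly exchanging the two sides, there is a non-empty $J\subsetneq I$ with $\alpha(J,I\setminus J)\ge\delta$. Since $\rk_JT\ge N$, we have $E_{ij}(b)\preceq T$ for some $i\in J$ and $j\notin J$. As $b>c=\rk_IT$, the mode $j$ belongs to $I$. Fix $o\in I^c$, and apply Lemma \ref{tree} to spanning trees of the two sides in $\Gamma(\delta)$ joined by the edge $io$. We get
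\begin{equation}\label{eq:dist}
\alpha(i,j)\ge\delta,\qquad\alpha(i,o)\ge1-d\delta.
\end{equation}
Two modes on the same side are at distance at most $d\delta$. Hence the tensor
\[G(m)=\bigotimes_{l\in I\setminus\{i\}}E_{il}(m)\otimes\bigotimes_{l\in I^c\setminus\{o\}}E_{ol}(m)\]
satisfies $\Phi(G(m))\le m^{d^2\delta}$.

Write $T=\sum_{a=1}^cA_a\otimes B_a$, with linearly independent $A_a\in\bigotimes_{l\in I}V_l$ and linearly independent $B_a\in\bigotimes_{l\notin I}V_l$. The maps that produce $E_{ij}(b)$ send the $B_a$ to scalars and the $A_a$ to matrices $M_a$ whose span contains the identity. Apply Lemma \ref{separated}, making the same linear change to the $A_a$ and the dual change to the $B_a$. We now describe three families of maps on $T\otimes G(c)$.
\begin{enumerate}
\item In the modes of $I^c$, restrict to a box with sides at most $c$ on which the $B_a$ remain independent, as in Lemma \ref{subtensor}. Use $G(c)$ to move this box to $o$, and there send $B_a$ to $e_a$.
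\item In the modes of $I$, restrict the factors of $G(c)$ to a single entry equal to $1$, pass from $A_a$ to $M_a$, and apply Lemma \ref{separated}. This sends $A_a$ to $\sum_te_{(a,t)}\otimes e_t$ in modes $i,j$ if $a\le h$, and to $0$ otherwise.
\item In the modes of $I$, use Lemma \ref{subtensor} and $G(c)$ to move the $A_a$ to independent vectors in mode $i$. There send $A_a$ to $e_a$ if $a>h$, and to $0$ otherwise.
\end{enumerate}
The first and second families produce $E_{io}(h)\otimes E_{ij}(s)$. The first and third produce $E_{io}(c-h)$, on the complementary indices of mode $o$.

An additional factor $G(2)$ lets us combine them. Its part on $I$ restricts to the diagonal tensor of size $2$ on these modes. Each mode of $I$ keeps this common index, and applies the second or the third family according to its value. The part of $G(2)$ on $I^c$ copies the label $1_{a\le h}$ from $o$ to the other modes of $I^c$. The two tensors now occupy disjoint indices in every mode, so
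\[\bigl(E_{io}(h)\otimes E_{ij}(s)\bigr)\oplus E_{io}(c-h)\ \preceq\ T\otimes G(2c),\]
where the second summand is absent if $h=c$. By \eqref{eq:dist}, $\Phi(E_{io}(m))\ge mc^{-d\delta}$ for $m\le c$. Additivity of $\Phi$ and the inequality of arithmetic and geometric means give
\[(2c)^{d^2\delta}\Phi(T)\ge c^{-d\delta}(hs^\delta+c-h)\ge c^{1-d\delta}s^{\delta/c}.\]
Our choice of $s$ yields $\Phi(T)\ge c$.
\end{proof}

\section{The induction on the order}\label{sec:induction}

\subsection{Reduction to a bounded subtensor}

Let $\cP$ be a partition of $[d]$ with at least two parts. We write $T_\cP$ for the tensor of order $|\cP|$ obtained by treating each part as one mode. It has the same entries as $T$, and $\aQ(T)\le\aQ(T_\cP)$. After choosing a representative in each part, we write $T^*_\cP$ for the order-$d$ tensor obtained by placing $T_\cP$ on the representatives and making the other modes one-dimensional.

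\begin{proposition}\label{reduction}
For all $d\ge3$, $q\ge1$ and $0<\eps<1/d$ there is $N$ with the following property. Let $\Phi$ be a spectral point and let $T\ne0$ satisfy $\Phi(T)\le q$. Then there is a partition $\cP$ of $[d]$ with at least two parts such that:
\begin{enumerate}
\item[(i)] $T$ has a subtensor $T'$ with sides at most $N$ for which $T'_\cP$ is equivalent to $T_\cP$;
\item[(ii)] modes in the same part are at distance at most $\eps$;
\item[(iii)] $\Phi(T^*_\cP)\le e^\eps\Phi(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\gamma=\eps/(d^3(1+\log q))$. By Lemma \ref{tree} the graph $\Gamma(\gamma)$ is disconnected. The numbers of components of $\Gamma(\gamma),\dots,\Gamma(\gamma^d)$ are non-decreasing and lie between $2$ and $d$. So for some $t<d$, the graphs $\Gamma(\gamma^t)$ and $\Gamma(\gamma^{t+1})$ have the same components. Let $\cP$ be this partition.

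Modes in the same part are at distance at most $d\gamma^{t+1}$, which gives (ii). Distinct parts are at distance more than $\gamma^t$, so \eqref{eq:cut} gives
\[\log\rk_PT\le d\gamma^{-t}\log q\qquad(P\in\cP).\]
Let $U_P$ be the column space of the $P$-flattening, so that $T_\cP\in\bigotimes_PU_P$. Apply Lemma \ref{subtensor} to each $U_P$, and let $T'$ be the subtensor on the resulting sets. Each restriction map is injective on $U_P$, so $T'_\cP$ is equivalent to $T_\cP$. The sides of $T'$ are at most $q^{d\gamma^{-t}}\le q^{d\gamma^{-d}}$, which gives (i).

Moving every mode of $T'$ to its representative gives a tensor equivalent to $T^*_\cP$. This takes at most $d$ moves, so
\[\log\Phi(T^*_\cP)\le\log\Phi(T')+d\cdot d\gamma^{t+1}\cdot d\gamma^{-t}\log q\le\log\Phi(T)+\eps.\qedhere\]
\end{proof}

Both main theorems will follow by checking the hypotheses of the next lemma.

\begin{lemma}\label{ordinal}
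Let $\Lambda_3\subset\Lambda_4\subset\dots$ be subsets of $[0,\infty)$ satisfying the following conditions.
\begin{enumerate}
\item[(a)] Every bounded interval contains finitely many elements of $\Lambda_3$.
\item[(b)] For all $d\ge4$, $q\ge1$ and $\eta>0$, all but finitely many $x\in\Lambda_d\cap[0,q]$ satisfy $\Lambda_{d-1}\cap[x,x+\eta]\ne\emptyset$.
\end{enumerate}
Then each $\Lambda_d$ is closed and well-ordered, and $\Lambda_d'\subset\Lambda_{d-1}$ for $d\ge4$. Moreover every set $\Lambda$ with $W_d\subset\Lambda\subset\Lambda_d$ has order type $\omega^{d-2}$.
\end{lemma}

\begin{proof}
By (a), $\Lambda_3$ is closed and well-ordered. Suppose that $\Lambda_{d-1}$ is too, and let $x\in\Lambda_d'$. By (b), $x$ lies in the closure of $\Lambda_{d-1}$, so $x\in\Lambda_{d-1}\subset\Lambda_d$. If $\Lambda_d$ accumulated at $x$ from above, then by (b) so would $\Lambda_{d-1}$, which is impossible. Hence $\Lambda_d$ is closed and well-ordered.

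A closed well-ordered set of reals is homeomorphic to its order type. For $t\ge1$ its $t$th derived set consists of the elements indexed by non-zero multiples of $\omega^t$. Since $\Lambda_d^{(d-2)}\subset\Lambda_3'=\emptyset$, the order type of $\Lambda_d$ is at most $\omega^{d-2}$.

Suppose that $W_d\subset\Lambda_d$. By Proposition \ref{lower} the closure of $W_d$ has infinite $(d-3)$th derived set, so it has order type $\omega^{d-2}$. Its isolated points belong to $W_d$, and these also have order type $\omega^{d-2}$.
\end{proof}

\subsection{The asymptotic subrank}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{ordinal} with $\Lambda_d=L_d(S)$, which contains $W_d$.

These sets are nested. Given $T\ne0$ of order $d-1$, add a one-dimensional mode $d$ and form $T\otimes E_{1d}(m)$ with $m=|X_1|$. Its entries lie in $S$. Grouping modes $1$ and $d$ gives a tensor equivalent to $T$, so its asymptotic subrank is at most $\aQ(T)$. Conversely, a diagonal extracted from $T^{\otimes n}$ has size at most $m^n$, so its index can be copied to mode $d$. Thus the two asymptotic subranks agree.

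For (a), let $T\ne0$ have order $3$ and $\aQ(T)\le q$. Theorem \ref{mincut} gives $c=\mu(T)\le q^2$. Each of the other two flattening ranks is at most $c$ times the other. If one is large enough in terms of $q$, then both are large, and $\aQ(T)=c$ by Theorem \ref{bottleneck}. Otherwise $T$ is equivalent to a subtensor of bounded size, and there are finitely many of these because $S$ is finite.

For (b), let $T\ne0$ have order $d$ and $x=\aQ(T)\le q$. Choose $\Phi$ with $\Phi(T)=x$, and apply Proposition \ref{reduction} with $\eps$ small in terms of $d,q,\eta$.

\medskip\noindent\textbf{Case 1}: all parts of $\cP$ are singletons. Then $T$ is equivalent to a subtensor with sides at most $N$, which leaves finitely many possibilities for $x$.

\medskip\noindent\textbf{Case 2}: $\cP$ has fewer than $d$ parts. Then $y=\aQ(T_\cP)$ lies in $L_{d-1}(S)$ and $y\ge x$. Put $m=Q(T_\cP^{\otimes n})$. From $(T^*_\cP)^{\otimes n}$ we can extract a diagonal of size $m$ on the representatives. Copying its index within each part gives $\langle m\rangle$. By (ii) this shows that $m\le\Phi(T^*_\cP)^nm^{d\eps}$. Letting $n\to\infty$ and using (iii), we find
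\begin{equation}\label{eq:approx}
y^{1-d\eps}\le e^\eps x.
\end{equation}
As $1\le x\le q$, this gives $y\le x+\eta$ for small enough $\eps$.

\medskip
Lemma \ref{ordinal} and Proposition \ref{lower} now give all the assertions.
\end{proof}

\subsection{The asymptotic slice rank over the complex numbers}

For a non-zero complex tensor, let $H_i(T)$ be the entropy of the squared singular values of its $\{i\}$-flattening, normalised to sum to $1$. For a probability vector $\theta$ on the modes put
\[F^\theta(T)=\sup_{0\ne T'\le T}\exp\Bigl(\sum_i\theta_iH_i(T')\Bigr),\qquad F^\theta(0)=0.\]
Christandl, Vrana and Zuiddam \cite{CVZ} proved, in every order, that each $F^\theta$ is a spectral point and that the asymptotic slice rank equals $\min_\theta F^\theta(T)$. The function $\theta\mapsto F^\theta(T)$ is determined by the moment polytope of $T$ \cite{CVZ}, and tensors of a given format have only finitely many moment polytopes \cite{Franz}. This replaces the finiteness of $S$, as it does in \cite{BCLSZ}.

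From the definition, the distance associated with $F^\theta$ is $\alpha(i,j)=\theta_i+\theta_j$ for $i\ne j$. Also $F^\theta(T)\ge(\rk_{\{j\}}T)^{\theta_j}$, with equality if $\theta_j=1$.

\begin{proof}[Proof of Theorem \ref{slice}]
For a non-empty set $J$ of modes, let $\sigma_J(T)$ be the minimum of $F^\theta(T)$ over $\theta$ supported on $J$. Let $\Lambda_d$ be the set of all $\sigma_J(T)$ with $T$ of order between $2$ and $d$. The set of asymptotic slice ranks in order $d$ is contained in $\Lambda_d$, and it contains $W_d$ by Lemma \ref{types}. It remains to check the conditions of Lemma \ref{ordinal}.

For (a), the values in order $2$ are matrix ranks. Let $T\ne0$ have order $3$ and $\sigma_J(T)\le q$. A minimising $\theta$ has $\theta_j\ge1/3$ for some $j\in J$, so $c=\rk_{\{j\}}T\le q^3$. As before, either $T$ is equivalent to a tensor of bounded format, which leaves finitely many values, or Theorem \ref{bottleneck} applies. In the latter case $c=\aQ(T)\le\sigma_J(T)\le c$.

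For (b), let $T\ne0$ have order $d$ and let $x=\sigma_J(T)=F^\theta(T)\le q$, with $\theta$ supported on $J$. Apply Proposition \ref{reduction} to $F^\theta$. If all parts of $\cP$ are singletons, there are finitely many possibilities for $x$.

Otherwise let $J_0$ be the set of $j\in J$ with $\{j\}\in\cP$. By (ii), each mode $i$ in a part of size at least $2$ has $\theta_i\le\eps$. Hence $\sum_{j\in J_0}\theta_j\ge1-d\eps>0$, and we may put $y=\sigma_{J_0}(T_\cP)\in\Lambda_{d-1}$. Grouping modes allows more linear maps and leaves $H_j$ unchanged for $j\in J_0$, so
\[x\le\sigma_{J_0}(T)\le y.\]
Discarding the terms outside $J_0$ in the definition of $F^\theta$ gives $F^\theta(T^*_\cP)\ge y^{1-d\eps}$. By (iii) we again have \eqref{eq:approx}, which proves (b).
\end{proof}

\section{Open problems}\label{sec:open}

We have not removed the finiteness of $S$ from Theorem \ref{main}. It was used only to know that tensors of a fixed format give finitely many values. A positive answer to the following question would therefore extend the theorem to $S=\F$.

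\begin{question}
Over an infinite field, does the asymptotic subrank take finitely many values on the tensors of each fixed format?
\end{question}

For $d\ge4$ the two exponents in Theorem \ref{mincut} differ by a bounded factor. We expect the examples of Section \ref{sec:example} to have the correct one.

\begin{conjecture}
Every order-$d$ tensor satisfies $\aQ(T)\ge\mu(T)^{1/(d-1)}$.
\end{conjecture}

Theorem \ref{main} locates the accumulation points among the values of lower order, but does not identify all of them.

\begin{question}
Which elements of $L_{d-1}(S)$ are accumulation points of $L_d(S)$?
\end{question}

Finally, Lemma \ref{types} shows that the asymptotic partition rank, defined as an upper limit, takes every value in $W_d$. We have no matching upper bound on the order type.

\begin{question}
Over a finite field, do the asymptotic partition ranks of order-$d$ tensors have order type $\omega^{d-2}$?
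\end{question}

\end{document}
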